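# A Direct Proof of Greenlees–May Duality on Schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Alonso, Jeremías and Lipman that, on a quasi-compact separated scheme, derived torsion and left-derived completion along a proregularly embedded closed subscheme are adjoint in a sheafified sense. Neither functor is compared with a Koszul, Čech or telescope model. Proregularity is used once, to show that a linear cohomological functor killed by powers of $t_1,\dots,t_\mu$ turns the ideals $(t_1^n,\dots,t_\mu^n)$ into an essentially null system. The duality follows by applying this to each variable of one bifunctor. Weakly proregular embeddings are covered too.

## Introduction

The subject of this note is the Duality Theorem (0.3) of Alonso, Jeremías and Lipman [AJL], which extends the duality of Greenlees and May [GM] to unbounded complexes of sheaves. We prove it in its original generality, including the existence of the derived completion functor, without using any result of [AJL].

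The proof in [AJL] represents derived torsion by a limit of Koszul complexes, identifies derived completion locally with Hom out of that limit, and then shows that the identification is canonical. Over a ring the argument has been streamlined by Schenzel [Sc] and by Porta, Shaul and Yekutieli [PSY]; see also the exposition [F]. It still rests on two comparison theorems, one for each functor. If the functors are instead *defined* by Koszul complexes, their adjointness is formal and needs no proregularity ([DG], [SP], [Y, §2]). But the same two comparisons are then needed to return to Theorem (0.3).

Here both comparisons are omitted. For a K-injective complex $\mathcal J$ and a K-flat complex $\mathcal P$, the groups
$$\operatorname{Ext}^k\bigl(\mathcal Hom^\bullet(\mathcal M,\mathcal J),\ \mathcal N\otimes\mathcal P\bigr)$$
are covariant in both $\mathcal M$ and $\mathcal N$. There are two obstructions to duality. They are controlled by the values of this bifunctor at $(\mathcal O/\mathcal I^m,\ \mathcal I^n)$ and at $(\mathcal I^n,\ \mathcal O/\mathcal I^m)$, where $\mathcal I$ defines the subscheme. In both cases, fixing $m$ leaves a functor killed by $\mathcal I^m$ and evaluated on the powers of $\mathcal I$. So one lemma removes both obstructions.

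We follow the notation of [AJL]. For a scheme $X$ with structure sheaf $\mathcal O$, write $\mathcal A(X)$ for the category of $\mathcal O$-modules, $\mathcal A_{\rm qc}(X)$ for the quasi-coherent ones, $\mathbf D(X)$ for the derived category of $\mathcal A(X)$, and $\mathbf D_{\rm qc}(X)$ for its full subcategory of complexes with quasi-coherent homology. A *quasi-coherent complex* is one whose terms are quasi-coherent. Put $\operatorname{Ext}^k(\mathcal G,\mathcal H):=\operatorname{Hom}_{\mathbf D(X)}(\mathcal G,\mathcal H[k])$.

As in [AJL], the closed set $Z\subset X$ is always the support of $\mathcal O/\mathcal I$ for a finite-type quasi-coherent ideal $\mathcal I$. Set
$$\varGamma'_Z\mathcal G:=\varinjlim_n\ \mathcal Hom(\mathcal O/\mathcal I^n,\mathcal G)\qquad(\mathcal G\in\mathcal A(X)),\tag{0.1}$$
$$\Lambda_Z\mathcal G:=\varprojlim_n\ (\mathcal O/\mathcal I^n\otimes\mathcal G)\qquad(\mathcal G\in\mathcal A_{\rm qc}(X)),\tag{0.2}$$
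with limits taken in $\mathcal A(X)$. For K-injective $\mathcal J$ one has $\mathbf R\varGamma'_Z\mathcal J=\varGamma'_Z\mathcal J$, and the canonical map $\gamma\colon\mathbf R\varGamma'_Z\to\mathbf 1$ is the inclusion $\varGamma'_Z\mathcal J\hookrightarrow\mathcal J$.

When $X$ is quasi-compact and separated, §1 provides $\mathbf L\Lambda_Z\colon\mathbf D_{\rm qc}(X)\to\mathbf D(X)$. For K-flat quasi-coherent $\mathcal P$ one has $\mathbf L\Lambda_Z\mathcal P=\Lambda_Z\mathcal P$, and the canonical map $\lambda\colon\mathbf 1\to\mathbf L\Lambda_Z$ is the completion map $\mathcal P\to\Lambda_Z\mathcal P$.

**Theorem (0.3).** *Let $X$ be a quasi-compact separated scheme, and let the closed subscheme $Z$ be proregularly or weakly proregularly embedded (Definition (3.1)). Then there is an isomorphism*
$$\alpha\colon\ \mathbf R\mathcal Hom^\bullet(\mathbf R\varGamma'_Z\mathcal E,\ \mathcal F)\ \xrightarrow{\ \sim\ }\ \mathbf R\mathcal Hom^\bullet(\mathcal E,\ \mathbf L\Lambda_Z\mathcal F),$$
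*functorial in $\mathcal E\in\mathbf D(X)$ and $\mathcal F\in\mathbf D_{\rm qc}(X)$, such that $\alpha\circ\mathbf R\mathcal Hom^\bullet(\gamma,\mathcal F)=\mathbf R\mathcal Hom^\bullet(\mathcal E,\lambda)$.*

We prove it in the following form, also stated in [AJL].

**Theorem (0.3)(bis).** *Under the same hypotheses, the maps*
$$\mathbf R\mathcal Hom^\bullet(\mathbf R\varGamma'_Z\mathcal E,\mathcal F)\xrightarrow{\ \lambda'\ }\mathbf R\mathcal Hom^\bullet(\mathbf R\varGamma'_Z\mathcal E,\mathbf L\Lambda_Z\mathcal F)\xleftarrow{\ \gamma'\ }\mathbf R\mathcal Hom^\bullet(\mathcal E,\mathbf L\Lambda_Z\mathcal F)$$
*induced by $\lambda$ and $\gamma$ are isomorphisms.*

To deduce (0.3), put $\alpha:=\gamma'^{-1}\lambda'$. The required identity holds because, by bifunctoriality,
$$\lambda'\circ\mathbf R\mathcal Hom^\bullet(\gamma,\mathcal F)=\gamma'\circ\mathbf R\mathcal Hom^\bullet(\mathcal E,\lambda).$$

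Theorem (0.3)(bis) is derived in §2 from two lemmas, which are proved in §§3 and 4.

**Remarks (0.4).** **(a)** We quote four general facts. None of them concerns torsion or completion, and all are already used in setting up the functors of (0.3).

**(F1)** [Sp]. Every $\mathcal O$-complex has a K-injective resolution. K-injectivity is preserved by products and by restriction to open sets. For K-injective $\mathcal J$ one has $\operatorname{Ext}^k(\mathcal G,\mathcal J)=H^k\operatorname{Hom}^\bullet(\mathcal G,\mathcal J)$. Consequently $\mathcal Hom^\bullet(-,\mathcal J)$ preserves quasi-isomorphisms, and $H^k\mathbf R\mathcal Hom^\bullet(\mathcal G,\mathcal H)$ is the sheaf associated to $U\mapsto\operatorname{Ext}^k(\mathcal G|_U,\mathcal H|_U)$.

**(F2)** [Sp]. Every complex of modules over a ring has a K-flat resolution. An exact K-flat complex stays exact when tensored with any module. K-flatness can be tested on stalks; in particular, a quasi-coherent complex on an affine scheme is K-flat if and only if its complex of global sections is.

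**(F3)** [BN, Cor. 5.5]. For $X$ quasi-compact and separated, the functor $\mathbf D(\mathcal A_{\rm qc}(X))\to\mathbf D_{\rm qc}(X)$ is an equivalence. Applied to maps out of $\mathcal O$, this shows that if $X$ is affine and $\mathcal G\to\mathcal J$ is a K-injective resolution of a quasi-coherent complex, then $\Gamma(X,\mathcal G)\to\Gamma(X,\mathcal J)$ is a quasi-isomorphism.

**(F4)** [H, Ch. I, Thm. 5.1, dualized]. Suppose that every complex over an abelian category receives a quasi-isomorphism from an object of a triangulated subcategory $L$ of the homotopy category. An additive functor that takes the exact complexes of $L$ to exact complexes has a left-derived functor, computed on $L$.

**(b)** The following steps of the original proof have no counterpart here:

- the Koszul description of derived torsion and its comparison with cohomology with supports [AJL, (3.1.1)(2), (3.2.3), (3.2.4)];
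- the tensor formula [AJL, (3.1.5)];
- the local isomorphism and the proof of its canonicity [AJL, (4.1), (4.2)];
- the boundedness estimates and way-out reductions [AJL, §2, (4.3)].

Koszul complexes appear below only in connection with *weak* proregularity, which is defined by means of them.

**(c)** Several ingredients are borrowed. Essentially null systems are used as in [Gr, Exposé II]. The system of colon ideals in (3.3) is the one in the proof of [AJL, (3.1.1)], following [GM]. For Tor functors, Lemma (2.1) is akin to André's Artin–Rees property and to pro Tor-unitality; see [Mo]. Lemma (2.2) is Milnor's argument for homotopy limits and colimits, as in [BN]. It is standard to view the completion of a K-flat complex as a homotopy limit; for this, and for treating $\lambda'$ and $\gamma'$ separately, compare the noetherian accounts [AJL2] and [L, §4]. The construction in (1.2) adapts to complexes a device of Efimov and Positselski [EP, Appendix A].

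What is new, as far as I know, is the statement of Lemma (2.1) for arbitrary functors and its use in both variables of the bifunctor above.

## 1. Existence of left-derived completion

In this section $X$ is quasi-compact and separated. Proregularity plays no part.

**Proposition (1.1)** (cf. [AJL, (1.1)]). *Every quasi-coherent complex $\mathcal F$ receives a quasi-isomorphism from a K-flat quasi-coherent complex.*

The proof is in (1.2). To obtain $\mathbf L\Lambda_Z$ from it, let $\mathcal P$ be exact, K-flat and quasi-coherent. Each $\mathcal O/\mathcal I^n\otimes\mathcal P$ is exact by (F2). So Lemma (2.2)(ii) below gives $\operatorname{Ext}^0(\mathcal Y,\Lambda_Z\mathcal P)=0$ for all $\mathcal Y$. Taking $\mathcal Y=\Lambda_Z\mathcal P$ shows that $\Lambda_Z\mathcal P$ is exact. By (1.1), (F4) and (F3), the functor $\mathbf L\Lambda_Z$ exists on $\mathbf D_{\rm qc}(X)$ and is computed on K-flat quasi-coherent complexes.

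**(1.2).** *Proof of (1.1).* Suppose that $\mathcal F$ is K-flat over an open set $W$, possibly empty, and let $j\colon U\hookrightarrow X$ be an affine open set. Since finitely many affine open sets cover $X$, it suffices to find a quasi-isomorphism $\mathcal F'\to\mathcal F$ with $\mathcal F'$ quasi-coherent and K-flat over $W\cup U$.

By (F2) there is a quasi-isomorphism $\mathcal Q\to\mathcal F|_U$ with $\mathcal Q$ K-flat and quasi-coherent. Let $\mathcal N$ be its cone, let $\varphi\colon\mathcal F\to j_*\mathcal N$ be adjoint to the canonical map $\mathcal F|_U\to\mathcal N$, and put
$$\mathcal F':=\operatorname{cone}(\varphi)[-1].$$
As $X$ is separated, $j$ is an affine map, so $j_*\mathcal N$ is quasi-coherent and exact. Thus $\mathcal F'\to\mathcal F$ is a quasi-isomorphism of quasi-coherent complexes.

Over $U$, the complex $\mathcal F'$ is homotopy equivalent to $\mathcal Q$, hence K-flat. Now let $V\subset W$ be affine open. Over the affine open set $V\cap U$, the complex $\mathcal N$ is the cone of a map of K-flat complexes. Hence $\Gamma(V,j_*\mathcal N)=\Gamma(V\cap U,\mathcal N)$ is K-flat over $\Gamma(V\cap U,\mathcal O)$. That ring is flat over $\Gamma(V,\mathcal O)$, so the complex is K-flat over $\Gamma(V,\mathcal O)$ too. Therefore $j_*\mathcal N$ is K-flat over $W$, and so is $\mathcal F'$. ∎

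## 2. Proof of Theorem (0.3), given two lemmas

Direct and inverse systems are indexed by the positive integers. An inverse system $(M_n)$ is *essentially null* if for each $r$ the map $M_s\to M_r$ vanishes for some $s>r$.

Let $X$ be any scheme, and let $\mathbf t=(t_1,\dots,t_\mu)$ be a sequence in $A:=\Gamma(X,\mathcal O)$. The ideals
$$\mathcal I_n:=(t_1^n,\dots,t_\mu^n)\mathcal O$$
form an inverse system under inclusion.

The category $\mathbf D(X)$ is $A$-linear. Call a covariant functor $T$ from $\mathbf D(X)$ to $A$-modules **$\mathbf t$-nilpotent** if it is $A$-linear, takes distinguished triangles to exact sequences, and there is an $m$ such that $t_1^m,\dots,t_\mu^m$ annihilate all its values. The shifts $T(-[k])$ of such a functor are again $\mathbf t$-nilpotent.

**Lemma (2.1).** *If $\mathbf t$ is proregular or weakly proregular, then $(T(\mathcal I_n))_n$ is essentially null for every $\mathbf t$-nilpotent functor $T$.*

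**Lemma (2.2).** *Let $X$ be a scheme and $\mathcal Y\in\mathbf D(X)$.*

(i) *Let $(\mathcal G_n)$ be a direct system of $\mathcal O$-complexes. If $(\operatorname{Ext}^k(\mathcal G_n,\mathcal Y))_n$ is essentially null for every $k$, then $\operatorname{Ext}^*(\varinjlim\mathcal G_n,\mathcal Y)=0$.*

(ii) *Let $(\mathcal P_n)$ be an inverse system of quasi-coherent complexes with surjective transition maps. If $(\operatorname{Ext}^k(\mathcal Y,\mathcal P_n))_n$ is essentially null for every $k$, then $\operatorname{Ext}^*(\mathcal Y,\varprojlim\mathcal P_n)=0$.*

*Proof of Theorem (0.3)(bis).* Represent $\mathcal E$ by a K-injective complex $\mathcal J$, and $\mathcal F$ by a K-flat quasi-coherent complex $\mathcal P$. Let $\mathcal C_\gamma$ be the cone of $\varGamma'_Z\mathcal J\to\mathcal J$, and $\mathcal C_\lambda$ the cone of $\mathcal P\to\Lambda_Z\mathcal P$. We must show that $\mathbf R\mathcal Hom^\bullet(\varGamma'_Z\mathcal J,\mathcal C_\lambda)$ and $\mathbf R\mathcal Hom^\bullet(\mathcal C_\gamma,\Lambda_Z\mathcal P)$ vanish.

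All the data and hypotheses restrict to open sets. By (F1) it is therefore enough to prove
$$\operatorname{Ext}^*(\varGamma'_Z\mathcal J,\ \mathcal C_\lambda)=0,\qquad\operatorname{Ext}^*(\mathcal C_\gamma,\ \Lambda_Z\mathcal P)=0\tag{2.3}$$
when $X$ is affine and $Z$ is the support of $\mathcal O/\mathbf t\mathcal O$, with $\mathbf t$ as in Lemma (2.1). Then $\mathcal I$ and $\mathbf t\mathcal O$ are finitely generated and have the same radical. So the ideals $\mathcal I_n$ may replace the powers $\mathcal I^n$ in (0.1) and (0.2).

Put $\mathcal O_n:=\mathcal O/\mathcal I_n$, and let $\mathcal C_n$ be the cone of $\mathcal O\to\mathcal O_n$. The inverse systems $(\mathcal O_n)$ and $(\mathcal C_n)$ are quasi-coherent, with surjective transition maps. The inclusions $\mathcal I_n[1]\to\mathcal C_n$ are quasi-isomorphisms compatible with the transition maps.

Write $\mathcal M^\vee:=\mathcal Hom^\bullet(\mathcal M,\mathcal J)$. Since cones commute with termwise limits, we have isomorphisms of complexes
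$$\begin{aligned}\varGamma'_Z\mathcal J&\cong\varinjlim\ \mathcal O_n^\vee,&\qquad\mathcal C_\gamma[-1]&\cong\varinjlim\ \mathcal C_n^\vee,\\ \Lambda_Z\mathcal P&\cong\varprojlim\ (\mathcal O_n\otimes\mathcal P),&\mathcal C_\lambda&\cong\varprojlim\ (\mathcal C_n\otimes\mathcal P).\end{aligned}\tag{2.4}$$

For $k\in\mathbb Z$ set
$$T^k(\mathcal M,\mathcal N):=\operatorname{Ext}^k(\mathcal M^\vee,\ \mathcal N\otimes\mathcal P).$$
Because $\mathcal J$ is K-injective and $\mathcal P$ is K-flat, this is a functor on $\mathbf D(X)\times\mathbf D(X)$. In each variable it is covariant and $A$-linear, and takes distinguished triangles to exact sequences.

Each $t_i^m$ annihilates $\mathcal O_m$. So the functors $T^k(\mathcal O_m,-)$ and $T^k(-,\mathcal O_m)$ are $\mathbf t$-nilpotent. Since $\mathcal C_n\cong\mathcal I_n[1]$ in $\mathbf D(X)$, Lemma (2.1) shows that for all $k$ and $m$ the two systems
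$$\bigl(\operatorname{Ext}^k(\mathcal O_m^\vee,\ \mathcal C_n\otimes\mathcal P)\bigr)_n\qquad\text{and}\qquad\bigl(\operatorname{Ext}^k(\mathcal C_n^\vee,\ \mathcal O_m\otimes\mathcal P)\bigr)_n$$
are essentially null. Now use (2.4) to pass to the limit, first in $n$ and then in $m$.

For the first system, (2.2)(ii) gives $\operatorname{Ext}^*(\mathcal O_m^\vee,\mathcal C_\lambda)=0$ for every $m$. Then (2.2)(i) gives $\operatorname{Ext}^*(\varGamma'_Z\mathcal J,\mathcal C_\lambda)=0$.

For the second, (2.2)(i) gives $\operatorname{Ext}^*(\mathcal C_\gamma,\mathcal O_m\otimes\mathcal P)=0$ for every $m$. Then (2.2)(ii) gives $\operatorname{Ext}^*(\mathcal C_\gamma,\Lambda_Z\mathcal P)=0$.

This proves (2.3). ∎

## 3. Proregular sequences

This section proves Lemma (2.1). We keep the notation $\mathbf t$, $A$, $\mathcal I_n$.

**Definition (3.1)** ([GM]; [AJL] and its Correction; [Sc]). Put $\mathcal I_n^{(i)}:=(t_1^n,\dots,t_i^n)\mathcal O$ for $0\le i\le\mu$. The sequence $\mathbf t$ is *proregular* if, given $1\le i\le\mu$ and $r>0$, some $s>r$ satisfies
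$$t_i^{\,s-r}\bigl(\mathcal I_s^{(i-1)}:t_i^s\bigr)\subset\mathcal I_r^{(i-1)}.$$

It is *weakly proregular* if, for each $p>0$, the $p$-th homology sheaves of the Koszul complexes on $(t_1^n,\dots,t_\mu^n)$ form an essentially null system. Here the degree $p$ term is free on elements $e_S$ with $S\subset\{1,\dots,\mu\}$ and $|S|=p$, and the transition from index $s$ to index $r$ multiplies $e_S$ by $(\prod_{i\in S}t_i)^{s-r}$.

The subscheme $Z$ is *(weakly) proregularly embedded* if, locally on $X$, its underlying set is the support of $\mathcal O/\mathbf t\mathcal O$ for a (weakly) proregular sequence $\mathbf t$.

**(3.2).** Call an inverse system $(\mathcal M_n)$ of $\mathcal O$-modules *negligible* if $(T(\mathcal M_n))$ is essentially null for every $\mathbf t$-nilpotent $T$. We have to show that $(\mathcal I_n)$ is negligible. Three observations suffice.

(a) *An essentially null system is negligible.* Indeed, $T$ takes zero maps to zero maps.

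(b) *Let $(\mathcal M_n)$ be any inverse system, with transition maps $\varphi_{sr}$, and let $u\in\mathbf tA$. Then the system with the same terms and transition maps $u^{s-r}\varphi_{sr}$ is negligible.* Indeed, $T(u^{s-r}\varphi_{sr})=u^{s-r}T(\varphi_{sr})$, and a fixed power of $u$ annihilates all values of $T$.

(c) *If two of the systems in an exact sequence $0\to(\mathcal M'_n)\to(\mathcal M_n)\to(\mathcal M''_n)\to0$ are negligible, so is the third.*

For (c), consider the long exact sequence formed by the shifts of $T$. It suffices to show that if $E'\to E\to E''$ is an exact sequence of inverse systems of $A$-modules with $E'$ and $E''$ essentially null, then $E$ is essentially null. Given $r$, choose $s>r$ with $E'_s\to E'_r$ zero, and then $v>s$ with $E''_v\to E''_s$ zero. The image of $E_v$ in $E_s$ lies in the image of $E'_s$, so it maps to zero in $E_r$.

**(3.3).** *Proof of (2.1) for proregular $\mathbf t$.* For $1\le i\le\mu$ there is an exact sequence of inverse systems
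$$0\longrightarrow\frac{(\mathcal I_n^{(i-1)}:t_i^n)}{\mathcal I_n^{(i-1)}}\longrightarrow\frac{\mathcal O}{\mathcal I_n^{(i-1)}}\xrightarrow{\ t_i^n\ }\frac{\mathcal I_n^{(i)}}{\mathcal I_n^{(i-1)}}\longrightarrow0.$$
The transition from $s$ to $r$ is induced by multiplication by $t_i^{s-r}$ on the first two terms, and by inclusion on the third.

Proregularity says exactly that the first system is essentially null, so it is negligible by (a). The second is negligible by (b), and hence the third is by (c). These third systems are the successive quotients of the filtration
$$0=\mathcal I_n^{(0)}\subset\mathcal I_n^{(1)}\subset\dots\subset\mathcal I_n^{(\mu)}=\mathcal I_n.$$
So $(\mathcal I_n)$ is negligible by (c). ∎

The theorem as originally stated needs only (3.3). The weaker hypothesis is handled just as quickly.

**(3.4).** *Proof of (2.1) for weakly proregular $\mathbf t$.* Let $\mathcal K_p$, $\mathcal Z_p$, $\mathcal B_p$, $\mathcal H_p$ be the inverse systems of Koszul chains, cycles, boundaries and homology in degree $p$. For $p>0$, the system $\mathcal H_p$ is negligible by (a), and $\mathcal K_p$ is negligible because it is a finite direct sum of systems of type (b). Apply (c) to
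$$0\to\mathcal B_p\to\mathcal Z_p\to\mathcal H_p\to0\qquad\text{and}\qquad0\to\mathcal Z_p\to\mathcal K_p\to\mathcal B_{p-1}\to0.$$
This shows that if $p>0$ and $\mathcal B_p$ is negligible, then so is $\mathcal B_{p-1}$. Descending from $\mathcal B_\mu=0$, we reach $\mathcal B_0=(\mathcal I_n)$. ∎

## 4. Passage to the limit

It remains to prove Lemma (2.2). The argument uses only (F1) and (F3).

For an inverse system $(E_n)$, let $\sigma$ be the endomorphism of $\prod E_n$ whose $n$-th component is the projection to $E_{n+1}$ followed by the transition map. If the $E_n$ are abelian groups forming an essentially null system, then
$$1-\sigma\ \text{ is bijective on }\ \textstyle\prod E_n.\tag{4.1}$$
Indeed, $1+\sigma+\sigma^2+\cdots$ is a finite sum in each component, and is inverse to $1-\sigma$.

*Proof of (2.2)(i).* There is the usual exact sequence of complexes
$$0\to\bigoplus\mathcal G_n\to\bigoplus\mathcal G_n\to\varinjlim\mathcal G_n\to0,$$
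whose first map is the identity minus the transition maps. Computing with a K-injective resolution of $\mathcal Y$ gives $\operatorname{Ext}^k(\bigoplus\mathcal G_n,\mathcal Y)=\prod\operatorname{Ext}^k(\mathcal G_n,\mathcal Y)$. On this product the first map induces $1-\sigma$, which is bijective for every $k$ by (4.1). The long exact Ext sequence gives the assertion. ∎

*Proof of (2.2)(ii).* For affine open $U$, the maps $\Gamma(U,\mathcal P_{n+1})\to\Gamma(U,\mathcal P_n)$ are surjective, by quasi-coherence. So the sequence of complexes
$$0\to\varprojlim\mathcal P_n\to\prod\mathcal P_n\xrightarrow{\ 1-\sigma\ }\prod\mathcal P_n\to0\tag{4.2}$$
is exact on sections over every such $U$, and hence is exact.

Products of sheaves need not be exact, so we check that $\operatorname{Ext}^k(\mathcal Y,-)$ commutes with this particular product. Choose K-injective resolutions $\mathcal P_n\to\mathcal J_n$. By (F1) and (F3), they induce quasi-isomorphisms on sections over every affine open set. Products of abelian groups are exact, so the same is true of $\prod\mathcal P_n\to\prod\mathcal J_n$. This map is therefore a K-injective resolution, and the projections give an isomorphism
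$$\operatorname{Ext}^k\Bigl(\mathcal Y,\prod\mathcal P_n\Bigr)=H^k\prod\operatorname{Hom}^\bullet(\mathcal Y,\mathcal J_n)\ \xrightarrow{\ \sim\ }\ \prod\operatorname{Ext}^k(\mathcal Y,\mathcal P_n).$$
By (4.1), the map $1-\sigma$ of (4.2) induces a bijection on these groups for every $k$. The long exact Ext sequence of (4.2) gives the assertion. ∎

This completes the proof of Theorem (0.3).
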